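# Infinitely Many Dynamical Phase Transitions in Graph Cellular Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph cellular automata apply one deterministic local rule at every node of a random regular graph. Using cavity computations and simulations, Behrens, Hudcová and Zdeborová found that several such systems of small degree undergo two or four dynamical phase transitions as the initial density varies. They left the anti-conformist rules of larger degree open. We prove that, for almost all of these rules, a single automaton of fixed degree $d$ has uncountably many transitions. Intervals of rapid consensus on 0 and on 1 alternate infinitely often, and accumulate on a critical set of Hausdorff dimension at least $\log 9/\log(d-1)$. On $n$ nodes, the outcome alternates polynomially many times. At large degree we also determine the phase diagram up to a set of densities whose measure is smaller than any power of $1/d$. Finally, the conjecture that anti-conformist rules typically have short attractors fails in degree three.

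## I. Introduction

A cellular automaton has a very short description, but its long-time behaviour can be hard to predict. Placing its cells on a random regular graph gives a *graph cellular automaton* (GCA). Such a graph is locally a tree, so any fixed number of steps can be computed with the *dynamical cavity method* (DCM) [1–3]. Phase transitions, however, concern unboundedly many steps.

Behrens, Hudcová and Zdeborová [1] studied a family of GCAs that model opinion formation. In its *anti-conformist* members, each node holds an opinion in $\{0,1\}$ and inspects its $d$ neighbours:

- if the majority leads by at least $2\theta$, the node joins it;
- otherwise, the node joins the minority.

For $d=5$ and $\theta=1$, they extrapolated seven steps of the DCM and located a transition at initial density about $0.2168$. This point and its mirror image separate two phases of rapid consensus from a chaotic phase. At larger degrees they saw further behaviour, suspected additional transitions, and left the matter open. We address the following questions:

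- How many dynamical phase transitions can one rule have?
- Which initial densities lead to rapid consensus, and on which opinion?

Our main result, Theorem 1, is that **the transitions contain a Cantor set**, and form a set of dimension at least $\log 9/\log(d-1)$. The degree is fixed, and no extrapolation or replica symmetry assumption is used. The result holds for an explicit rule in every odd degree $d\ge401$. It covers all but $O(\sqrt d)$ of the $(d-1)/2$ anti-conformist rules of odd degree $d$.

Theorem 2 is a deterministic version for finite graphs. If the initial opinions are changed from all-0 to all-1, one at a time and in any order, the winner changes $\Omega(n^{\log 3/\log(d-1)})$ times.

Theorem 3 describes the phase diagram scale by scale. For $\sqrt d\ll\theta\le(\frac12-\varepsilon)d$, the densities left undecided by $t$ steps of the DCM form exactly $3^t$ intervals. For $\theta\ll\sqrt d$ they form one interval. In both regimes, any chaotic phase is confined to a superpolynomially small set. Lastly, Theorem 4 gives a counterexample to the short attractor conjecture of [1].

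Section II fixes notation. Section III introduces the rules, earlier work and the phases. Section IV develops the method, and Section V derives the phase transitions. Two longer proofs are in the appendices.

## II. Terminology and Notation

*Graphs.* Let $G$ be a $d$-regular graph on $n$ nodes, with $d\ge3$ odd, and let $A$ be its adjacency matrix. We call $G$ a *$\lambda$-expander* if $\|A\mathbf y\|_2\le\lambda\|\mathbf y\|_2$ whenever $\sum_i y_i=0$. Put

$$\lambda_0=2\sqrt{d-1}.$$

We write w.h.p. for "with probability tending to one as $n\to\infty$ at fixed $d$". Friedman's theorem [4] states that, for every $\lambda>\lambda_0$, the uniformly random $d$-regular graph is w.h.p. a $\lambda$-expander. In any $d$-regular graph, a ball of radius $t$ has at most $3(d-1)^t$ nodes.

*Global dynamics.* A configuration $\mathbf x\in\{0,1\}^n$ has *density* $\rho(\mathbf x)=\frac1n\sum_ix_i$. A rule $f:\{0,\dots,d\}\to\{0,1\}$, with *code* $f(0)f(1)\cdots f(d)$, generates the trajectory

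$$x_i^{t+1}=f(N_i^t),\qquad N_i^t=\sum_{j\in\partial i}x_j^t,$$

where $\partial i$ is the neighbourhood of $i$. Every trajectory eventually enters a *limit cycle*, or *attractor*.

*Initial configurations.* Starting from *initial density* $\rho$ means that the $x_i^0$ are independent Bernoulli($\rho$) variables, independent of $G$. Theorems 1 and 3 also hold, with the same proofs, for a uniformly chosen configuration with $\lfloor\rho n\rfloor$ ones.

## III. Anti-Conformist GCAs

Let $\theta,k\ge1$ be integers with $d=2k+2\theta-1$. The anti-conformist rule has code $0^k1^\theta0^\theta1^k$. Equivalently,

$$f(m)=\mathbf 1[m>\tau_1]-\mathbf 1[m>\tau_2]+\mathbf 1[m>\tau_3],\qquad(\tau_1,\tau_2,\tau_3)=\left(\tfrac d2-\theta,\ \tfrac d2,\ \tfrac d2+\theta\right).\tag{1}$$

The rule treats the opinions symmetrically, since $f(d-m)=1-f(m)$. Two densities will be important:

$$b=\frac{k-\lambda_0}{d-\lambda_0},\qquad c=\frac{d-\theta}{2d}.$$

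Densities below $b$ will turn out to decay to zero. The number $dc$ is the centre of the block $1^\theta$.

*Related work.* The closest work is [1], which builds on the backtracking DCM of [2]. Fixed points of GCAs were subsequently studied in [5].

Rigorous consensus results mostly concern the monotone majority rule. Kanoria and Montanari [3] developed the DCM rigorously. They showed that majority dynamics amplifies a small bias by a factor of order $\sqrt d$ per step, and that its consensus threshold on the tree decays faster than any power of $d$. Theorem 3 is a non-monotone counterpart of their result. Mossel, Neeman and Tamuz [6] used spectral expansion to prove unanimity for majority dynamics, and Lemma 2(a) is a variant of that idea.

Contrarian rules are known to produce chaotic mean-field maps [7,8]. In particular, the "reasonable contrarians" of Bagnoli and Rechtman [8] follow a stochastic analogue of (1). Irregular density oscillations on random networks have been seen in simulations [8,9]. Infinitely many transitions were reported, on numerical evidence, for a voter model with rewiring and arbitrarily many opinions [10].

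Interval-covering arguments [11] and fractal basin boundaries [12] are classical for iterated maps, and we borrow the covering idea. On a fixed undirected graph, correlations build up and the density does not follow the mean-field map. We show that the covering argument works regardless of these correlations.

### A. Types of Dynamical Phases

*Rapid phases.* Let $R_0$ be the set of initial densities from which the GCA on a random $d$-regular graph w.h.p. reaches the all-0 configuration in $O(\log n)$ steps. The implied constant may depend on the density and the rule. Define $R_1$ in the same way for all-1.

*Transitions.* A density is *critical* if each of its neighbourhoods contains both an open interval in $R_0$ and an open interval in $R_1$. Arbitrarily close to such a point, the density of the attractor jumps between 0 and 1. The critical set is

$$\mathcal C=\overline{\operatorname{int}R_0}\cap\overline{\operatorname{int}R_1}.$$

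It is closed. It is also nowhere dense, because it lies in the boundary of the open set $\operatorname{int}R_0$.

## IV. Dynamical Cavity Methods and Spectral Bounds

*The cavity densities.* Run the dynamics from initial density $\rho$ on the infinite $d$-regular tree with root $o$, and put

$$\rho_t(\rho)=\mathbb P(x_o^t=1).$$

This is the quantity computed by the forward DCM [3]. It is a polynomial in $\rho$, since $x_o^t$ depends only on the initial states in the ball $B_t$ of radius $t$ around $o$. Differentiating the product measure gives the standard identity

$$\rho_t'(\rho)=\frac1{\rho(1-\rho)}\operatorname{Cov}\Big(x_o^t,\sum_{v\in B_t}x_v^0\Big).\tag{2}$$

By the Cauchy–Schwarz inequality,

$$|\rho_t'(\rho)|\le\frac{(d-1)^{t/2}}{\sqrt{\rho(1-\rho)}}.\tag{3}$$

*A constraint valid at all times.* Call $(\rho,\hat\rho)$ a *$\lambda$-step* if some random variable $N\in\{0,\dots,d\}$ satisfies

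$$\mathbb EN=d\rho,\qquad\operatorname{Var}N\le\lambda^2\rho(1-\rho),\qquad\mathbb Ef(N)=\hat\rho.\tag{4}$$

Replacing $N$ by $d-N$ shows that $(1-\rho,1-\hat\rho)$ is then a $\lambda$-step too.

**Lemma 1.**

(a) On a $\lambda$-expander, consecutive densities of any trajectory form a $\lambda$-step.

(b) On the random regular graph with initial density $\rho$, we have $\rho(\mathbf x^t)\to\rho_t(\rho)$ in probability for each fixed $t$. Moreover, $(\rho_t(\rho),\rho_{t+1}(\rho))$ is a $\lambda_0$-step, with $N=N_o^t$.

*Proof.* (a) Let $\mathbf x$ have density $\rho$, and take $N=(A\mathbf x)_i$ for a uniform node $i$. The two equalities in (4) are immediate, and

$$\operatorname{Var}N=\tfrac1n\|A(\mathbf x-\rho\mathbf 1)\|_2^2\le\lambda^2\rho(1-\rho).$$

(b) The balls of radius $t+1$ around two uniform nodes are w.h.p. disjoint trees [13]. By Chebyshev's inequality, the empirical law of $(x_i^t,N_i^t)$ converges in probability to the law of $(x_o^t,N_o^t)$. Part (a) and Friedman's theorem give (4) for this limit and every $\lambda>\lambda_0$. Now let $\lambda\downarrow\lambda_0$. ∎

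*Trapping and reversal.* Constraint (4) has two consequences. A small density stays small, and a density near $c<1/2$ becomes large in one step.

**Lemma 2.** Let $0<\lambda<k$, and put

$$b_\lambda=\frac{k-\lambda}{d-\lambda},\qquad q(y)=\frac{\lambda(1-y)}{k-dy}.$$

Every $\lambda$-step $(\rho,\hat\rho)$ has the following properties.

(a) If $\rho\le\beta\le b_\lambda$, then
$$\frac{\hat\rho}{1-\hat\rho}\le q(\beta)^2\frac{\rho}{1-\rho}.$$
Here $q(\beta)\le1$, with strict inequality when $\beta<b_\lambda$.

(b) If $|\rho-c|\le\eta<(\theta+1)/(2d)$, then
$$1-\hat\rho\le\frac{\lambda^2}{(\theta+1-2d\eta)^2}.$$

*Proof.* (a) Let $w=\mathbb P(N\ge k)$, so that $\hat\rho\le w$. Since $b_\lambda<k/d$, we have $d\rho<k$ and $w<1$. By Cauchy–Schwarz,

$$w(k-d\rho)\le\operatorname{Cov}(N,\mathbf 1[N\ge k])\le\lambda\sqrt{\rho(1-\rho)\,w(1-w)}.$$

Squaring gives $w/(1-w)\le q(\rho)^2\rho/(1-\rho)$. The function $q$ is strictly increasing on $[0,k/d)$, and $q(b_\lambda)=1$.

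(b) The block $1^\theta$ consists of $\theta$ consecutive integers centred at $dc$. Hence $f(N)=0$ forces $|N-d\rho|\ge(\theta+1)/2-d\eta$. Apply Chebyshev's inequality with $\operatorname{Var}N\le\lambda^2/4$. ∎

*From finitely many steps to the attractor.* Suppose $k>\lambda_0$, and define the set of densities *undecided after $t$ steps* by

$$K_t=\{\rho\in[0,1]:b\le\rho_t(\rho)\le1-b\}.$$

**Lemma 3.** If $\rho_t(\rho)<b$, then $\rho\in\operatorname{int}R_0$. If $\rho_t(\rho)>1-b$, then $\rho\in\operatorname{int}R_1$. Furthermore, $\mathcal C\subseteq K_{t+1}\subseteq K_t$.

*Proof.* Suppose $\rho_t(\rho)<b$. Choose $\lambda\in(\lambda_0,k)$ and $\beta$ with $\rho_t(\rho)<\beta<b_\lambda$. W.h.p. the graph is a $\lambda$-expander and $\rho(\mathbf x^t)\le\beta$. Lemmas 1(a) and 2(a) then give

$$\rho(\mathbf x^{t+u})\le q(\beta)^{2u}\frac{\beta}{1-\beta}\qquad\text{for all }u\ge0.$$

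After $O(\log n)$ steps the density is below $1/n$, and hence zero. The condition $\rho_t(\rho)<b$ is open, which proves the first claim. The second follows by symmetry.

These two claims give $\mathcal C\subseteq K_t$ for every $t$. The nesting follows from Lemmas 1(b) and 2(a). ∎

## V. Dynamical Phase Transitions for Anti-Conformist GCAs

*The range of rules.* Our hypothesis says that the reversal in Lemma 2(b) lands in the trap of the opposite opinion:

$$\frac{\lambda^2}{(\theta+1)^2}<\frac{k-\lambda}{d-\lambda},\qquad 0<\lambda<k.\tag{5}$$

At $\lambda=\lambda_0$, it holds in the following cases.

- **Every odd $d\ge401$, with $\theta=\lfloor d/4\rfloor$.** Both $\theta+1$ and $k$ exceed $d/4$, and $\lambda_0<d/10$. So the left side is below $64/d<1/6$, and the right side is above $1/6$. The first such rule is $0^{101}1^{100}0^{100}1^{101}$.

- **Every odd $d>8100$, whenever $\min(\theta,k)\ge3\sqrt d$.** It suffices that $(\theta+1)^2(k-\lambda_0)>4d^2$. This product is log-concave in $\theta$, so we check the ends of the range. At $\theta=3\sqrt d$ it exceeds $9d\cdot4d/9$. At $k=3\sqrt d$ it exceeds $(d/3)^2\cdot90$.

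The second case omits only $O(\sqrt d)$ rules of degree $d$.

Given (5), fix $\beta$ strictly between its two fractions. Note that $\beta<k/d\le c<1/2$. By Lemma 2 and symmetry, there is $\eta>0$ with $\beta<c-\eta$ and $c+\eta<1/2$ such that every $\lambda$-step satisfies

$$\begin{aligned}
\rho\le\beta&\ \Longrightarrow\ \hat\rho\le\beta,\\
|\rho-c|\le\eta&\ \Longrightarrow\ \hat\rho\ge1-\beta,\\
|\rho-(1-c)|\le\eta&\ \Longrightarrow\ \hat\rho\le\beta,\\
\rho\ge1-\beta&\ \Longrightarrow\ \hat\rho\ge1-\beta.
\end{aligned}\tag{6}$$

Thus, whenever the density at one time sweeps from low to high, the density at the next time goes low, high, low, high.

*A Cantor set of transitions.* Because (6) holds at every time, this observation can be iterated indefinitely.

**Theorem 1.** Suppose that (5) holds at $\lambda=\lambda_0$. Then the critical set of the anti-conformist GCA satisfies

$$\dim_H\mathcal C\ \ge\ \frac{\log9}{\log(d-1)}.$$

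In particular, $\mathcal C$ contains a Cantor set. For every $m$, there are open intervals $J_1<\dots<J_m$ lying alternately in $R_0$ and $R_1$.

*Proof.* Put $\alpha=\log9/\log(d-1)$. Call a closed interval $I\subset(0,1)$ a *$t$-crossing* if $\rho_t\le\beta$ at one endpoint and $\rho_t\ge1-\beta$ at the other. We prove that

$$\dim_H(\mathcal C\cap I)\ge\alpha\qquad\text{for every $t$-crossing }I.\tag{7}$$

This suffices for the dimension bound, since $[\beta,1-\beta]$ is a $0$-crossing. Fix $I$. By (3), there is $L$ such that $|\rho_s'|\le L(d-1)^{s/2}$ on $I$ for all $s$.

*Step 1: each crossing contains three.* Let $[u,v]\subseteq I$ be an $s$-crossing. Assume $\rho_s(u)\le\beta$; the other orientation is symmetric. By continuity, $\rho_s$ first takes the values

$$c-\eta,\qquad c+\eta,\qquad1-c-\eta,\qquad1-c+\eta$$

at points $u_1<v_1<u_2<v_2$ of $(u,v)$. By Lemma 1(b) and (6), $\rho_{s+1}\le\beta$ at $u,u_2,v_2$, while $\rho_{s+1}\ge1-\beta$ at $u_1,v_1,v$. Therefore

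$$[u,u_1],\qquad[v_1,u_2],\qquad[v_2,v]$$

are $(s+1)$-crossings. Across each of the two gaps, $\rho_s$ changes by $2\eta$. Each gap thus has length at least $2\eta L^{-1}(d-1)^{-s/2}$.

Iterating from $I$, we obtain nested $(t+m)$-crossings $I_w$, indexed by words $w\in\{1,2,3\}^m$. Distinct intervals of depth $m+1$ are at distance at least $\delta(d-1)^{-m/2}$, where $\delta=2\eta L^{-1}(d-1)^{-t/2}$.

*Step 2: almost every branch ends at a critical point.* For an infinite word $\omega$, let $I_\omega$ be the intersection of the intervals indexed by its prefixes. These are pairwise disjoint, non-empty closed intervals. Only countably many of them can have positive length.

For every other $\omega$ we have $I_\omega=\{z\}$, and both endpoints of the nested crossings converge to $z$. By Lemma 3, each crossing has one endpoint in $\operatorname{int}R_0$ and the other in $\operatorname{int}R_1$. Hence $z\in\mathcal C$.

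*Step 3: the dimension.* Let $\omega$ have independent uniform letters, and let $\mu$ be the law of $\min I_\omega$. Step 2 gives $\mu(\mathcal C\cap I)=1$. A Borel set $U$ with

$$\delta(d-1)^{-(m+1)/2}\le\operatorname{diam}U<\delta(d-1)^{-m/2}$$

meets at most one interval of depth $m+1$. Since $(d-1)^{\alpha/2}=3$,

$$\mu(U)\le3^{-m-1}\le(\operatorname{diam}U/\delta)^\alpha.$$

By the mass distribution principle [14], a set carrying such a measure has Hausdorff dimension at least $\alpha$. This proves (7).

Finally, an uncountable closed subset of $\mathbb R$ contains a Cantor set. The intervals $J_i$ can be chosen in disjoint neighbourhoods of $m$ critical points. ∎

*Critical slowing down.* The relaxation time diverges at each of these transitions. If $z\in\mathcal C$, then $\rho_t(z)\in[b,1-b]$ for all $t$. For $\rho$ near $z$, inequality (3) therefore keeps $\rho_t(\rho)$ in $[b/2,1-b/2]$ for all

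$$t\le2\log_{d-1}\frac1{|\rho-z|}-O(1).$$

*Finite graphs.* The same mechanism works without any randomness.

**Theorem 2.** Suppose that $d,\theta,\lambda$ satisfy (5). There is $\kappa>0$ such that the following holds on every $d$-regular $\lambda$-expander with $n$ nodes. Take any sequence of initial configurations from all-0 to all-1 in which consecutive terms differ at one node. It has a subsequence of length at least

$$\kappa\,n^{\log3/\log(d-1)}$$

whose terms converge alternately to all-0 and all-1, each in $O(\log n)$ steps.

*Proof.* Let $g_t(j)$ be the density at time $t$ when starting from the $j$-th configuration. Changing one initial state affects only a ball of radius $t$, so

$$|g_t(j+1)-g_t(j)|\le3(d-1)^t/n.$$

Let $T\ge0$ be the least integer with $3(d-1)^T>2\eta n$. Define $t$-crossings of indices as before, using $g_t$. The whole sequence is a $0$-crossing.

For $t<T$, the increments of $g_t$ are at most $2\eta$. Going from the low end of a $t$-crossing to its high end, $g_t$ must therefore visit $[c-\eta,c+\eta]$ and later $[1-c-\eta,1-c+\eta]$. By Lemma 1(a) and (6), cutting at these two indices gives three consecutive $(t+1)$-crossings.

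We end with $3^T+1$ indices at which $g_T$ is alternately at most $\beta$ and at least $1-\beta$. Lemma 2(a) gives consensus after $O(\log n)$ further steps. Also, $T=O(\log n)$ and $3^T>(2\eta n/3)^{\log3/\log(d-1)}$. ∎

*The phase diagram at large degree.* Theorem 1 shows that crossings at least triple at every step. At large degree, this count and the rate in (3) are sharp at every fixed depth.

**Theorem 3.** Fix $\varepsilon>0$ and $t\ge0$. There is $\Gamma=\Gamma(\varepsilon,t)$ such that the following holds when $d\ge\Gamma$ and $k\ge\varepsilon d$.

(a) *Wide window.* If $\theta\ge\Gamma\sqrt d$, then $K_t$ consists of exactly $3^t$ disjoint closed intervals. Each contains a subset of $\mathcal C$ of dimension at least $\log9/\log(d-1)$.

(b) *Narrow window.* If $\theta\le\sqrt d/\Gamma$, then $K_t$ is one closed interval, centred at $1/2$.

In both cases, every component $J$ of $K_t$ satisfies

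$$\Gamma^{-1}d^{-t/2}\le\frac{|J|}{1-2b}\le\Gamma d^{-t/2}.$$

The components of $[0,1]\setminus K_t$ lie alternately in $R_0$ and $R_1$.

The proof needs a lower bound to match (3). For a given $\rho$, let $\tau_{r_s}$ be a threshold in (1) nearest to $d\rho_s(\rho)$. Put $e_s=(-1)^{r_s+1}$ in the wide case and $e_s=1$ in the narrow case. Write $\sigma_t=e_0\cdots e_{t-1}$, with $\sigma_0=1$.

**Lemma 4.** For $\Gamma$ large enough, in either case of Theorem 3,

$$\sigma_t\,\rho_t'(\rho)\ge\Gamma^{-1}d^{t/2}\qquad\text{for all }\rho\in K_t.$$

The lemma is proved in Appendix A.

*Proof of Theorem 3.* Take $\Gamma$ large enough that $b\ge\varepsilon/2$, that Lemma 4 applies at all times up to $t$, and that (5) holds at $\lambda_0$ in the wide case.

We use an elementary fact. Suppose that a polynomial $g$ is at most $b$ at one end of an interval and at least $1-b$ at the other. Suppose also that $g'$ has a fixed non-zero sign wherever $g\in[b,1-b]$. Then $g$ takes each value in $[b,1-b]$ exactly once, because consecutive simple roots have derivatives of opposite signs. So $\{b\le g\le1-b\}$ is one closed interval, mapped monotonically onto $[b,1-b]$.

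We show by induction on $s\le t$ that $K_s$ has the stated number of components, each mapped monotonically onto $[b,1-b]$ by $\rho_s$. This is clear for $s=0$. Let $J$ be a component of $K_s$, with $s<t$. By Lemma 2(a), $\rho_{s+1}\le b$ at the end where $\rho_s=b$, and $\rho_{s+1}\ge1-b$ at the other end.

In the narrow case, Lemma 4 and the elementary fact show that $K_{s+1}\cap J$ is one interval. Symmetry centres it at $1/2$.

In the wide case, cut $J$ at the points where $\rho_s=c$ and $\rho_s=1-c$. By (6), $\rho_{s+1}>1-b$ at the first and $\rho_{s+1}<b$ at the second. The sign $\sigma_s$ is constant on $J$, being the sign of $\rho_s'$, and $e_s$ is constant between the cuts. Lemma 4 and the elementary fact give exactly one component of $K_{s+1}$ in each of the three pieces. Since $K_{s+1}\subseteq K_s$, the induction is complete.

The length bounds follow from (3) and Lemma 4. The alternation follows from Lemma 3, since $\rho_t$ passes through $[b,1-b]$ with non-zero derivative on each component. In the wide case, a slight enlargement of a component is a $t$-crossing if $\beta$ is chosen close enough to $b$. Then (7) and $\mathcal C\subseteq K_t$ give the dimension claim. ∎

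Since $t$ is arbitrary, we obtain the following.

**Corollary.** Let $d\to\infty$ with $k\ge\varepsilon d$, and suppose that $\theta/\sqrt d$ tends to $0$ or to $\infty$. Then every initial density leads to rapid consensus, apart from a set whose Lebesgue measure decays faster than any power of $d$.

*Long attractors: the GCA $0101$.* It was conjectured in [1] that anti-conformist GCAs of fixed degree typically reach limit cycles of length at most two. The corollary confirms this for most rules and densities. It fails for the smallest rule, with $d=3$ and $\theta=1$.

**Theorem 4.** For the GCA $0101$ on a random $3$-regular graph and any initial density $\rho\in(0,1)$, the length of the limit cycle tends to infinity in probability.

The proof is in Appendix B.

## VI. Conclusion and Open Questions

For almost all anti-conformist rules of large odd degree, the winning opinion depends on the initial density in a fractal way. Each step of the DCM reveals further transitions, so no finite number of steps finds them all.

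*Small degrees.* Condition (5) is only sufficient, and we do not know the least degree with infinitely many transitions. The rule $001011$ is not covered. In particular, we do not prove the value $0.2168$ or the exponential transients reported for it in [1].

*The size of the critical set.* Theorem 3 suggests that $\log9/\log d$ may be the true dimension to leading order. Its constants depend on $t$, however, so it gives no upper bound on the dimension at fixed $d$. We also do not know whether $\bigcap_tK_t$ contains an interval.

*Chaotic phases.* When $k\ge\varepsilon d$, a chaotic phase of width at least an inverse power of $d$ requires $\theta$ to be of order $\sqrt d$. This is the scaling suggested by the simulations in [1]. Proving that such a phase exists remains open.

## Appendix A: Larger Degree Behaviour

We prove Lemma 4. We use Platonov's local limit theorem (see [15]). If $S$ is a sum of independent Bernoulli variables, with mean $M$ and variance $V>0$, then

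$$\sup_{m\in\mathbb Z}\left|\sqrt V\,\mathbb P(S=m)-\varphi\Big(\frac{m-M}{\sqrt V}\Big)\right|\le\frac{C}{\sqrt V}.\tag{A1}$$

Here $\varphi$ is the standard normal density and $C$ is an absolute constant.

*Reduction to a sphere.* Suppose the lemma fails for arbitrarily large $\Gamma$. We then have a sequence of triples $(d,\theta,\rho)$ with $d\to\infty$, $k\ge\varepsilon d$, $\rho\in K_t$ and

$$\limsup\ \sigma_td^{-t/2}\rho_t'(\rho)\le0.\tag{A2}$$

After passing to a subsequence, either all triples are wide and $\theta/\sqrt d\to\infty$, or all are narrow and $\theta/\sqrt d\to0$. All limits below are along this sequence. We may assume $b\ge\varepsilon/2$, so $\rho\in K_0$ is bounded away from 0 and 1.

For a finite set $W$ of nodes of the tree, put

$$\xi(W)=\frac{\sum_{v\in W}(x_v^0-\rho)}{\sqrt{|W|\rho(1-\rho)}}.$$

Let $S_s$ be the sphere of radius $s$ around $o$, and let $\gamma_s=\mathbb E[x_o^s\,\xi(S_s)]$. In (2), bound the contribution of the nodes at distance less than $t$ by Cauchy–Schwarz. This gives

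$$\rho_t'(\rho)=\sqrt{\frac{|S_t|}{\rho(1-\rho)}}\ \gamma_t+O(d^{(t-1)/2}).$$

Since $|S_t|\sim d^t$, we contradict (A2) by proving the following for all $s\le t$:

$$\liminf\sigma_s\gamma_s>0,\qquad\max_m\mathbb P(N_o^u=m)\to0\quad\text{for every }u<s.\tag{A3}$$

For $s=0$ this holds because $\gamma_0=\sqrt{\rho(1-\rho)}$. Assume (A3) for some $s<t$.

*Conditional independence.* Let $\mathcal F$ be generated by the initial states in $B_s$. For $j\in\partial o$, the *branch of $j$* is the component containing $j$ after $o$ is removed. Let $W_j$ be the part of $S_{s+1}$ in this branch, and write $\xi_j=\xi(W_j)$. Then

$$\xi(S_{s+1})=d^{-1/2}\sum_{j\in\partial o}\xi_j.$$

The state $x_j^s$ depends only on the initial states in $B_s\cup W_j$. The pairs $(x_j^s,\xi_j)$ are therefore independent given $\mathcal F$. Define

$$p_j=\mathbb E[x_j^s\mid\mathcal F],\qquad a_j=\mathbb E[x_j^s\xi_j\mid\mathcal F],$$

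$$M=\sum_jp_j,\qquad V=\sum_jp_j(1-p_j),\qquad\bar a=\frac1d\sum_ja_j.$$

Given $\mathcal F$, the variable $\xi_j$ has mean 0 and variance 1. Thus $a_j^2\le p_j(1-p_j)$, and

$$\bar a^2\le V/d\le1/4.\tag{A4}$$

All nodes at distance $s$ from $j$ have the same covariance with $x_j^s$, by symmetry. Hence

$$\mathbb Ea_j=\sqrt{|W_j|/|S_s|}\ \gamma_s=\gamma_s+o(1).$$

*Concentration of $\bar a$.* Let $\tilde x$ be the dynamics with the same initial states, except that $o$ is held in state 0 at all times. In the branch of $j$, the first disagreement between $x$ and $\tilde x$ can occur only at $j$. If it occurs at time $u+1$, then $f(N_j^u)\ne f(N_j^u-1)$, so $N_j^u=\tau_r+\frac12$ for some $r$. By (A3),

$$\mathbb P(x_j^s\ne\tilde x_j^s)\le3\sum_{u<s}\max_m\mathbb P(N_o^u=m)\to0.$$

The variables $\tilde a_j=\mathbb E[\tilde x_j^s\xi_j\mid\mathcal F]$ depend on disjoint branches. They are independent, identically distributed and bounded by 1. By Cauchy–Schwarz,

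$$\mathbb E|a_j-\tilde a_j|\le\mathbb P(x_j^s\ne\tilde x_j^s)^{1/2}\to0.$$

It follows that $\mathbb E|\bar a-\gamma_s|\to0$. By (A3) and (A4), there is a constant $v>0$ such that the event $E=\{V\ge vd\}$ has probability tending to one.

On $E$, inequality (A1) gives $\max_m\mathbb P(N_o^s=m\mid\mathcal F)=O(d^{-1/2})$. This proves the second part of (A3) for $s+1$.

*The response of the root.* Put $N_{-j}=N_o^s-x_j^s$. Then

$$x_o^{s+1}=f(N_{-j})+x_j^s\big(f(N_{-j}+1)-f(N_{-j})\big).$$

Conditional independence and (1) give the exact identity

$$\mathbb E[x_o^{s+1}\xi_j\mid\mathcal F]=a_j\sum_{r=1}^3(-1)^{r+1}\,\mathbb P\big(N_{-j}=\tau_r-\tfrac12\mid\mathcal F\big).\tag{A5}$$

On $E$, define

$$\psi(y)=\sqrt{d/V}\ \varphi\big((y-M)/\sqrt V\big).$$

This function is uniformly bounded and has Lipschitz constant $O(d^{-1/2})$. Removing one summand changes $M$ and $V$ by at most 1. So (A1) gives, uniformly on $E$ and in $j$,

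$$\sqrt d\ \mathbb P\big(N_{-j}=\tau_r-\tfrac12\mid\mathcal F\big)=\psi(\tau_r)+o(1).$$

Sum (A5) over $j$, divide by $\sqrt d$ and take expectations. The complement of $E$ contributes $o(1)$, because $|\mathbb E[x_o^{s+1}\xi(S_{s+1})\mid\mathcal F]|\le1$. Replacing $\bar a$ by $\gamma_s$, we obtain

$$\gamma_{s+1}=\gamma_s\,\mathbb E\big[\mathbf 1_E\big(\psi(\tau_1)-\psi(\tau_2)+\psi(\tau_3)\big)\big]+o(1).\tag{A6}$$

*The sign of the response.* Let $\Delta=|d\rho_s-\tau_{r_s}|$. The rule is constant on the integers at distance less than $\Delta$ from $d\rho_s$. Lemma 1(b) gives $\operatorname{Var}N_o^s\le d$. Since $\rho\in K_{s+1}$, Chebyshev's inequality yields

$$b\Delta^2\le\Delta^2\min(\rho_{s+1},1-\rho_{s+1})\le d.$$

Also, $M=\mathbb E[N_o^s\mid\mathcal F]$ has mean $d\rho_s$ and variance at most $d$. Hence $(M-\tau_{r_s})/\sqrt d$ is bounded in probability. With probability at least $3/4$, its absolute value is at most $H=2+\sqrt{2/\varepsilon}$. Therefore

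$$\liminf\mathbb E[\mathbf 1_E\psi(\tau_{r_s})]\ge\tfrac32\,\varphi(H/\sqrt v)>0.\tag{A7}$$

In the wide case, the other two thresholds are at distance at least $\theta\gg\sqrt d$ from $\tau_{r_s}$, so their terms in (A6) tend to zero. In the narrow case, the Lipschitz bound shows that the three values $\psi(\tau_r)$ differ by $o(1)$. In both cases,

$$\gamma_{s+1}=e_s\gamma_s\,\mathbb E[\mathbf 1_E\psi(\tau_{r_s})]+o(1).$$

Together with (A7), this gives $\liminf\sigma_{s+1}\gamma_{s+1}>0$ and completes the induction. ∎

## Appendix B: Limit Cycles of the GCA 0101

We prove Theorem 4. The dynamics is $\mathbf x\mapsto A\mathbf x$ over $\mathbb F_2$. It suffices to show that, for each fixed $L$, the probability that the cycle length divides $L$ tends to zero.

*Reduction to a determinant.* The map $A$ is invertible on the image of $A^n$, so every trajectory is periodic from time $n$. Its period divides $L$ exactly when

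$$\mathbf x^0\in W:=\ker A^n(A^L-I).$$

Membership in $W$ determines $\operatorname{codim}W$ of the coordinates from the others. Thus

$$\mathbb P(\mathbf x^0\in W\mid G)\le\max(\rho,1-\rho)^{\operatorname{codim}W}.$$

It remains to show that $\mathbb P(\operatorname{codim}W\le r)\to0$ for each fixed $r$.

Let $Q(u)=\det(I-uA)\in\mathbb F_2[u]$, and let $J\ge8$ be a power of two. Suppose $\operatorname{codim}W\le r$. The space $W$ is $A$-invariant, and the non-zero eigenvalues of $A$ on it are $L$-th roots of unity. So $Q$ is a polynomial of degree at most $r$ and constant term 1, multiplied by powers of the irreducible factors of $1+u^L$.

There are at most $L$ such factors $p$, and each satisfies $p(u)^J=p(u^J)\equiv1\pmod{u^J}$. Hence $Q\bmod u^J$ lies in a deterministic set of size at most $2^rJ^L$.

*Short cycles randomize the determinant.* Let $P_\ell$ count the primitive, cyclically non-backtracking closed walks of length $\ell$, up to rotation. For a $3$-regular graph, the Ihara–Bass formula [16] is the identity of integer power series

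$$(1-u^2)^{n/2}\det(I-uA+2u^2I)=\prod_{\ell\ge3}(1-u^\ell)^{P_\ell}.$$

Let $Z_\ell$ be the number of $\ell$-cycles of $G$. We use two standard facts about random $3$-regular graphs [13]:

- W.h.p. no subgraph with fewer than $J$ edges has more edges than nodes. In that case $P_\ell=2Z_\ell$ for $\ell<J$.
- The variables $Z_3,\dots,Z_J$ converge jointly to independent Poisson variables with means $2^\ell/(2\ell)\ge4/3$.

Reducing the identity modulo 2 gives, w.h.p.,

$$(1+u^2)^{n/2}Q(u)\equiv\prod_{3\le\ell<J/2}(1+u^{2\ell})^{Z_\ell}\pmod{u^J}.$$

The coefficient of $u^{2\ell}$ on the right is $Z_\ell$ plus a function of $Z_3,\dots,Z_{\ell-1}$, modulo 2. Prescribing $Q\bmod u^J$ therefore prescribes the parity of each of these $J/2-3$ counts, given the earlier ones.

A Poisson variable of mean at least $4/3$ has a given parity with probability at most $(1+e^{-8/3})/2<0.6$. Consequently,

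$$\limsup_{n\to\infty}\mathbb P(\operatorname{codim}W\le r)\le2^rJ^L\,(0.6)^{J/2-3}.$$

Letting $J\to\infty$ finishes the proof. ∎
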